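# Validity and breakdown of the macroscopic fluctuation theory for the boundary driven zero-range process with long jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-range process with jumps of tail exponent $\gamma\in(0,2)$ in a $d$-dimensional box coupled to infinitely extended reservoirs. We determine exactly which non-decreasing jump rates admit a macroscopic fluctuation theory. If the rate is unbounded, or if $\gamma>d$, the density and the currents of the stationary process satisfy a large deviation principle with matching bounds and an explicit non-local Poissonian action. For unbounded rates the quasi-potential is the non-equilibrium free energy. If the rate is bounded and $\gamma\le d$, no action additive in time can describe the fluctuations: holding a perturbation of size $\delta$ during a time $T$ has a cost of order $\min\{\delta,\delta^2(1+T)\}$.

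## 1. Introduction

A particle system placed between reservoirs of different densities settles in a non-equilibrium stationary state (NESS). The Macroscopic Fluctuation Theory (MFT) [6] derives its rare fluctuations from one principle: the cost of a trajectory is the time integral of a Lagrangian, and the minimal cost of producing a profile is the free energy. For diffusive systems the rigorous theory goes back to [15]. For the nearest-neighbour zero-range process, the upper and lower bounds of [2] were matched only recently: on the torus under a convexity or concavity condition [8], and in the whole space for Lipschitz rates of linear growth [9]. Superlinear power rates are treated in [11] when the size of the particles vanishes.

Much less is known for superdiffusive systems. Hydrodynamic limits with long jumps were obtained in [13]. Bernardin, Gonçalves, Jiménez-Oviedo and Scotta [4] found the hydrostatic profile and, for unbounded rates, the free energy of the boundary driven zero-range process with long jumps. They proposed this as the starting point of a superdiffusive MFT. Such a theory has since been developed for long-range Ginzburg–Landau dynamics [3, 5], where the action is quadratic. For interacting particles that jump, an exponential Hamiltonian is expected; it is derived formally in [1] for mean-field interactions.

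In this article we decide when the model of [4] has an MFT. The answer is a dichotomy. If the jump rate is unbounded, or if points have positive capacity ($\gamma>d$), the theory holds, with no assumption on the growth of the rate or on the convexity of the non-linearity. In all other cases it fails, already on constant trajectories close to the hydrostatic profile, and no other Lagrangian can repair it. The reason is that mass can be stored for arbitrarily long times on a set of zero capacity. Effects of condensation on current fluctuations in small systems were observed in [12].

Our superexponential estimates use the Feynman–Kac method of [15], with a direct argument in place of the block estimates. The idea of deducing the lower bound from uniqueness for a controlled equation comes from [8]. We apply it to a feedback control which cannot cost more than the target trajectory, and prove that it yields a contraction in total variation. That proof combines a state-dependent version of Landes' time regularisation [16] with a duality argument in the spirit of Oleinik, whose test function solves a reflected differential equation.

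Section 2 contains the model and the results. The NESS and the superexponential estimates are treated in Section 3, and the results are proved in Sections 4, 5 and 6. Appendix A is devoted to the controlled equation.

## 2. Model and statement of results

### 2.1. The model

Fix $d\ge1$, $\gamma\in(0,2)$ and $\kappa,c_\gamma>0$. Let $\Omega=(0,1)^d$, $\Lambda_N=N\Omega\cap\mathbb Z^d$ and $K_0(u,v)=c_\gamma|u-v|^{-d-\gamma}$. For $u\ne v$ let $K(u,v)$ equal $K_0$, $\kappa K_0$ or $0$ according as two, one or none of the points $u,v$ lie in $\Omega$. Set $K(u,u)=0$ and
$$c_N(x,y)=N^{-d}K(\tfrac xN,\tfrac yN),\qquad \mathfrak m(du,dv)=K(u,v)\,du\,dv,\qquad \nabla f(u,v)=f(v)-f(u).$$

The jump rate $g:\mathbb N_0\to[0,\infty)$ is non-decreasing, with $g(0)=0<g(1)$. Put $\varphi^*=\lim_k g(k)\in(0,\infty]$. For $0\le\varphi<\varphi^*$ let
$$\nu_\varphi(k)=\frac{\varphi^k}{Z(\varphi)\,g(1)\cdots g(k)},$$
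where $Z$ normalises. Then $\nu_\varphi(g)=\varphi$. The mean $R(\varphi)$ of $\nu_\varphi$ is an increasing diffeomorphism from $[0,\varphi^*)$ onto $[0,\infty)$, and we call $\Phi$ its inverse.

The reservoirs are described by a Lipschitz function $\varphi_b$ on $\mathbb R^d$ with $0<\inf\varphi_b\le\sup\varphi_b<\varphi^*$. For $\xi\in\mathbb N_0^{\Lambda_N}$ put $g_x=g(\xi(x))$ if $x\in\Lambda_N$, and $g_x=\varphi_b(x/N)$ otherwise. The generator is
$$L_Nf(\xi)=\sum_{x,y\in\mathbb Z^d}c_N(x,y)\,g_x\,[f(\xi-\delta_x+\delta_y)-f(\xi)],\tag{2.1}$$
with $\delta_x=0$ for $x\notin\Lambda_N$. Particles are injected at a finite total rate, so there is no explosion. For $d=1$ and $\varphi_b$ constant on each side of $\Omega$, this is the process of [4] with $\theta=0$, speeded up by $N^\gamma$.

There are three cases:

* **(A)** $g$ is unbounded;
* **(B)** $g$ is bounded and $\gamma>d$, so that $d=1$;
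* **(C)** $g$ is bounded and $\gamma\le d$.

### 2.2. The non-equilibrium stationary state

Let $\mathcal M$ be the space of non-negative Radon measures on $\Omega$ with the vague topology, and let $\pi^N=N^{-d}\sum_{x\in\Lambda_N}\xi(x)\delta_{x/N}$. We write $\pi=\rho\,du+\pi^s$ for the Lebesgue decomposition and $\|\cdot\|$ for the total variation norm.

Put $E(f)=\frac12\int(\nabla f)^2d\mathfrak m$. Let $V$ be the Hilbert space of $f\in L^2(\mathbb R^d)$ which vanish outside $\Omega$ and satisfy $E(f)<\infty$. Its norm is equivalent to that of $H^{\gamma/2}(\mathbb R^d)$. If $\gamma>d$, its elements have Hölder continuous versions [7], which we always use.

**Proposition 2.1.** *There is a unique $\varphi_N:\mathbb Z^d\to[\inf\varphi_b,\sup\varphi_b]$, equal to $\varphi_b(\cdot/N)$ outside $\Lambda_N$, such that*
$$\sum_yc_N(x,y)(\varphi_N(y)-\varphi_N(x))=0,\qquad x\in\Lambda_N.\tag{2.2}$$
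*The measure $\nu^N_{ss}=\bigotimes_x\nu_{\varphi_N(x)}$ is stationary. Moreover $\varphi_N$ converges in $L^2(\Omega)$ to the unique $\bar\varphi\in\varphi_b+V$ with $\int\nabla\bar\varphi\,\nabla G\,d\mathfrak m=0$ for all $G\in V$.*

*In cases (A) and (B), under $\nu_{ss}^N$, the measures $\pi^N$ satisfy a large deviation principle (LDP) at speed $N^d$ with rate function*
$$S(\pi)=\int_\Omega\Big\{\rho\log\frac{\Phi(\rho)}{\bar\varphi}-\log\frac{Z(\Phi(\rho))}{Z(\bar\varphi)}\Big\}du+\int_\Omega\log\frac{\varphi^*}{\bar\varphi}\,d\pi^s.$$

For $d=1$ this is in [4], apart from the LDP in case (B). We write $\bar m=R(\bar\varphi)$ for the hydrostatic profile and $\mathbb P_N$ for the law of the stationary process on $[0,T]$.

### 2.3. Results

#### 2.3.1. Dynamical large deviations

Let $\mathcal F$ be the space of smooth functions $F(t,u,v)$ on $[0,T]\times\mathbb R^{2d}$, bounded together with their derivatives, which vanish for $u=v$ and in a neighbourhood of $\{u=v\in\partial\Omega\}$. The empirical current is
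$$W^N(F)=N^{-d}\sum F(t,\tfrac xN,\tfrac yN),$$
where the sum runs over all jumps $x\to y$ at times $t\le T$, including exchanges with the reservoirs. Put $\mathcal LF(t,u)=\mathrm{p.v.}\int K(u,v)F(t,u,v)\,dv$.

We abbreviate $[\![f]\!]=\int_0^T\!\int f\,d\mathfrak m\,dt$. In such integrals, a function of one space variable is evaluated at the departure point $u$.

**Definition 2.2.** Given $\pi\in C([0,T],\mathcal M)$, let $\varphi_t=\Phi(\rho_t)$ in $\Omega$ and $\varphi_t=\varphi_b$ outside. The path $\pi$ is *admissible* if

a) $\sup_t\pi_t(\Omega)<\infty$ and $\sqrt\varphi-\sqrt{\varphi_b}\in L^2(0,T;V)$;

b) for a.e. $t$, we have $\pi_t^s=0$ in case (A), and $\pi_t^s$ is carried by $\{\varphi_t=\varphi^*\}$ in case (B).

A *control* is a measurable function $a(t,u,v)\ge-1$; it multiplies the jump rates by $1+a$. Let $\Psi(a)=(1+a)\log(1+a)-a$ and $\Psi^*(s)=e^s-1-s$. The cost of $a$ is $[\![\varphi\Psi(a)]\!]$. When it is finite, the associated current is
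$$\mathcal W_{\varphi,a}(F)=\int_0^T\!\!\int_{\mathbb R^d}\varphi\,\mathcal LF\,du\,dt+[\![\varphi aF]\!].$$
The last integral converges because $|aF|\le\Psi(a)+\Psi^*(|F|)$. We say that $(\pi,a)$ solves the *controlled equation* if, for all $G\in C_c^\infty([0,T]\times\Omega)$,
$$\ell(\pi;G):=\langle\pi_T,G_T\rangle-\langle\pi_0,G_0\rangle-\int_0^T\langle\pi_t,\partial_tG_t\rangle dt=\mathcal W_{\varphi,a}(\nabla G).\tag{2.3}$$
For $a=0$ this is the non-linear fractional diffusion equation, and $\mathcal W_{\varphi,0}$ is the fractional Fick's law.

Fix $p\ge0$ and $F_1,\dots,F_p\in\mathcal F$. For admissible $\pi$ and $j\in\mathbb R^p$ define
$$I_T(\pi,j)=\inf\big\{[\![\varphi\Psi(a)]\!]:\ (\pi,a)\text{ solves (2.3)},\ \mathcal W_{\varphi,a}(F_i)=j_i\text{ for all }i\big\},$$
and let $I_T=\infty$ on all other paths.

**Theorem 2.3.** *Assume (A) or (B). Under $\mathbb P_N$, the vector $(\pi^N,W^N(F_1),\dots,W^N(F_p))$ satisfies an LDP in $D([0,T],\mathcal M)\times\mathbb R^p$ at speed $N^d$, with the good rate function $S(\pi_0)+I_T(\pi,j)$.*

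For $p=0$ the proof also gives, on admissible paths, the Hamiltonian form
$$I_T(\pi)=\sup_G\Big\{\ell(\pi;G)-\int_0^T\!\!\int_{\mathbb R^d}\varphi_t(u)\ \mathrm{p.v.}\!\int K(u,v)\big(e^{G_t(v)-G_t(u)}-1\big)\,dv\,du\,dt\Big\}.$$

#### 2.3.2. The quasi-potential

The free energy computed in [4] has the dynamical meaning predicted by the MFT.

**Corollary 2.4.** *Assume (A). For every $\rho\in L^1_+(\Omega)$,*
$$S(\rho)=\lim_{\delta\downarrow0}\ \inf\big\{I_T(\pi):\ T>0,\ \pi_T=\rho,\ \pi_0^s=0,\ \|\pi_0-\bar m\|\le\delta\big\}.$$

#### 2.3.3. Breakdown of the theory

Fix a non-zero $f\in C_c^\infty(\Omega)$ with $f\ge0$, and let $\rho^\delta=R(\bar\varphi+\delta f)$.

**Theorem 2.5.** *Assume (C). The laws of $\pi^N$ in $D([0,T],\mathcal M)$ are exponentially tight. There are $c,C,\delta_0>0$ with the following property. For all $T>0$ and $\delta\le\delta_0$, if $I'_T$ is the rate function of an LDP along any subsequence, then its value at the constant path $\rho^\delta$ satisfies*
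$$c\min\{\delta,\delta^2(1+T)\}\le I'_T(\rho^\delta)\le C\min\{\delta,\delta^2(1+T)\}.\tag{2.4}$$
*Consequently the rate functions cannot have the form $S'(\pi_0)+A_T(\pi)$ with $A$ additive under concatenation of paths.*

Thus a Lagrangian description exists if and only if $g$ is unbounded or $\gamma>d$.

**Remark 2.6.** In case (C) we do not identify the rate function on general paths. We also do not treat the rescaled reservoir strengths $\kappa N^{-\theta}$, $\theta\neq0$, of [4].

## 3. Proof of Proposition 2.1 and superexponential estimates

Let $\iota$ be a smooth even probability density supported in the unit ball, and $\iota_\varepsilon=\varepsilon^{-d}\iota(\cdot/\varepsilon)$. Write $f^\varepsilon=\iota_\varepsilon*f$ and $\Omega_\varepsilon=\{u:\operatorname{dist}(u,\Omega^c)>\varepsilon\}$. Let $\iota_N$ be the probability on $\mathbb Z^d$ proportional to $\iota(\cdot/\varepsilon N)$. For $x\in\Lambda_N$, $y\ne x$ and $N$ large,
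$$(\iota_N+\iota_N*\iota_N)(x-y)\le C\varepsilon^\gamma c_N(x,y),\qquad\sum_{y\notin\Lambda_N}c_N(x,y)\ge c>0.\tag{3.1}$$
Put $E_N(a)=\frac1{2N^d}\sum_{x,y}c_N(x,y)(a_x-a_y)^2$.

**Lemma 3.1.** *(i) Suppose that $a^N$ equals a fixed bounded Lipschitz function of $x/N$ outside $\Lambda_N$, and that $E_N(a^N)$ is bounded. Then a subsequence converges in $L^2(\Omega)$, and the limit $f$, extended by that function, satisfies $E(f)\le\liminf E_N(a^N)$.*

*(ii) If $\gamma>d=1$, then $|a_x-a_y|^2\le C|\frac{x-y}N|^{\gamma-1}E_N(a)$ for $x,y\in\Lambda_N$.*

*Proof.* By (3.1), $a^N$ is bounded in $L^2(\Omega)$ and lies within $C\varepsilon^{\gamma/2}$ of the equi-Lipschitz functions $\iota_N*a^N$. This gives compactness, and Fatou's lemma gives the inequality. For (ii), the averages of $a$ over nested intervals of lengths comparable to $l$ differ by at most $C(l/N)^{(\gamma-1)/2}E_N(a)^{1/2}$. Sum over dyadic $l$. ∎

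*Proof of Proposition 2.1.* The maximum principle gives existence, uniqueness and the bounds for (2.2). Writing $\nu=\nu_{ss}^N$, we have
$$E_\nu[g_x\,h(\xi-\delta_x)]=\varphi_N(x)E_\nu[h],\qquad x\in\mathbb Z^d.\tag{3.2}$$
Hence $E_\nu[L_Nh]=\sum_yE_\nu[h(\xi+\delta_y)-h(\xi)]\sum_xc_N(x,y)(\varphi_N(x)-\varphi_N(y))=0$.

By the Dirichlet principle, $E_N(\varphi_N)\le E_N(\varphi_b(\cdot/N))\le C$. By Lemma 3.1, every limit point of $\varphi_N$ lies in $\varphi_b+V$ and solves the equation for $G\in C_c^\infty(\Omega)$. These functions are dense in $V$, so the limit is $\bar\varphi$. In case (B) the convergence is uniform.

For $G\in C_c(\Omega)$ with $\sup e^G\bar\varphi<\varphi^*$ it follows that
$$N^{-d}\log E_\nu e^{N^d\langle\pi^N,G\rangle}\to\Lambda(G):=\int_\Omega\log\frac{Z(e^G\bar\varphi)}{Z(\bar\varphi)}\,du .$$
Pointwise optimisation and Lusin's theorem give $S=\sup_G\{\langle\cdot,G\rangle-\Lambda(G)\}$. Since the total mass has exponential moments, the upper bound follows. Tilting by $G$ gives the lower bound at the profiles $R(e^G\bar\varphi)$.

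Finally, every $\pi$ with $S(\pi)<\infty$ is a limit of such profiles with $\limsup S\le S(\pi)$. Indeed, first reduce to a bounded density, and then approximate it boundedly a.e. In case (A) the reduction is by truncation. In case (B), restrict $\pi$ to a compact set and mollify; this works because $S$ is an affine functional minus the integral of an increasing concave function of $\rho$. ∎

### 3.1. The Dirichlet form

Choose a convex increasing $\Upsilon$ with $\Upsilon(0)=0$ and $\sup_{N,x}E_\nu e^{2\Upsilon(\xi(x)+1)}<\infty$. In case (A) all exponential moments are finite, and we take $\Upsilon$ superlinear. Otherwise we take $\Upsilon(k)=\upsilon k$ with $\upsilon>0$ small. Let
$$\mathcal K_M=\Big\{\xi:N^{-d}\sum_x\Upsilon(\xi(x))\le M\Big\}.$$
By (3.2), the expected number of jumps landing outside $\mathcal K_M$ is at most $CTN^{d+\gamma}\max_y\nu(\xi+\delta_y\notin\mathcal K_M)$. So, for large $N$ and with $C$ independent of $M$ and $T$,
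$$\mathbb P_N(\xi_t\notin\mathcal K_M\text{ for some }t\le T)\le e^{-(M-C)N^d}.\tag{3.3}$$

For a finitely supported probability $\mu$ put $f_x(\eta)=\sqrt{(d\mu/d\nu)(\eta+\delta_x)}$. By stationarity and (3.2), its normalised Dirichlet form is
$$\mathcal D_N(\mu)=\frac1{2N^d}\sum_{x,y}c_N(x,y)\varphi_N(x)\|f_x-f_y\|^2_{L^2(\nu)}.$$
The Feynman–Kac inequality [14, Appendix 1], for the process killed outside the finite set $\mathcal K_M$, reads
$$\mathbb E_N\Big[e^{N^d\int_0^TU_t(\xi_t)dt};\ \xi_t\in\mathcal K_M\ \forall t\Big]\le\exp\Big(N^d\int_0^T\sup_{\mu(\mathcal K_M)=1}\{E_\mu U_t-\mathcal D_N(\mu)\}\,dt\Big).\tag{3.4}$$

Define $\alpha_x(\eta)=\sqrt{\varphi_N(x)\nu(\eta)}\,f_x(\eta)$ and $\mathcal E_N(\mu)=\sum_\eta E_N(\alpha_\cdot(\eta))$. Then, for all $x\in\mathbb Z^d$,
$$\sum_\eta\alpha_x(\eta)^2h(\eta)=E_\mu[g_x\,h(\xi-\delta_x)].\tag{3.5}$$
Norms of the $\alpha_x$ are $\ell^2$ norms in $\eta$. In particular $\|\alpha_x\|^2=E_\mu g_x$.

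**Lemma 3.2.** *We have $\mathcal E_N\le C(1+\mathcal D_N)$ and $N^{-d}\sum_{x\in\Lambda_N}\|\alpha_x\|^2\le C(1+\mathcal E_N)$.*

*Proof.* The second bound follows from (3.1). For the first, let $\psi=\sqrt{\varphi_N}$ and $w_x=\|f_x\|-1$, which vanishes outside $\Lambda_N$. Then
$$\|\alpha_x-\alpha_y\|^2\le C\|f_x-f_y\|^2+4(1+w_x^2)(\psi_x-\psi_y)^2,$$
and $E_N(\psi)\le C$. Equation (2.2) gives $\sum_yc_N(\psi_x-\psi_y)^2=2\psi_x\sum_yc_N(\psi_x-\psi_y)$ on $\Lambda_N$. Therefore
$$\sum_{x,y}c_Nw_x^2(\psi_x-\psi_y)^2\le C\sum_{x,y}c_N(\psi_x-\psi_y)\Big(\frac{w_x^2}{\psi_x}-\frac{w_y^2}{\psi_y}\Big)\le C\sum_{x,y}c_N(w_x-w_y)^2,$$
where the last step is Picone's elementary inequality. Since $|w_x-w_y|\le\|f_x-f_y\|$, the lemma follows. ∎

### 3.2. The replacement lemma

Assume (A) or (B). For $x\in\Lambda_N^\varepsilon=N\Omega_\varepsilon\cap\mathbb Z^d$ consider the local empirical law $P_x=\sum_y\iota_N(y-x)\delta_{\xi(y)}$. Let $\bar\xi(x)$ be its mean and $\bar g(x)=P_x(g)$. Put
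$$U_{L,\varepsilon}=N^{-d}\sum_{x\in\Lambda_N^\varepsilon}\big|\bar g(x)-\Phi(\bar\xi(x))\wedge L\big|.$$
We also need a tail functional. In case (A) let
$$\tau_n(P)=\sum_{k>n}g(k)P(k),\qquad T_n=N^{-d}\sum_{x\in\Lambda_N}g_x1_{\xi(x)>n}.$$
In case (B) let
$$\tau_n(P)=(\varphi^*-P(g))\sum_k(k-n)^+P(k),\qquad T_n=N^{-1}\sum_{x\in\Lambda^\varepsilon_N}\tau_n(P_x).$$
In both cases $N^{-d}\sum_x\tau_n(P_x)\le T_n$.

**Lemma 3.3.** *Fix $M,\delta>0$. Let $U=T_n$ with $n$ large and $\varepsilon$ small, or $U=U_{L,\varepsilon}$ with $L$ large and then $\varepsilon$ small. For large $N$ and every $\mu$ carried by $\mathcal K_M$,*
$$E_\mu U\le\delta(1+\mathcal E_N(\mu)).$$

*Proof.* **The tail in case (A).** By (3.5), for every $y$,
$$E_\mu[g_x1_{\xi(x)>n}]\le2\|\alpha_x-\alpha_y\|^2+2E_\mu[g_y1_{\xi(x)\ge n}].$$
Average over $y$ with weight $\iota_N(x-y)$, at an auxiliary scale $\varepsilon'$. On $\mathcal K_M$ at most $C_MN^d/n$ sites contain $n$ particles or more. Hence, by (3.1) and Lemma 3.2,
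$$E_\mu T_n\le\big(C\varepsilon'^\gamma+C_M\varepsilon'^{-d}/n\big)(1+\mathcal E_N).$$
Choose $\varepsilon'$ and then $n$.

**The tail in case (B).** Let $h(k)=(k-n)^+$. Then
$$g(n)E_\mu h(\xi(y))\le E_\mu[g_yh(\xi(y))]=\sum_\eta\alpha_y(\eta)^2h(\eta(y)+1).$$
For $|y-x|\le\varepsilon N$, replace $\alpha_y^2$ by $\sum_{y'}\iota_N(y'-x)\alpha_{y'}^2$. By (3.5) the new sum is at most $E_\mu[\bar g(x)h(\xi(y))]+\varphi^*\mu(\xi(y)\ge n)$.

To bound the error, apply Lemma 3.1(ii) for each $\eta$ and use Lemma 3.2:
$$\sum_\eta\ \max_{y,y'\in\Lambda_N,\ |y-y'|\le2\varepsilon N}|\alpha_y(\eta)^2-\alpha_{y'}(\eta)^2|\le C\varepsilon^{(\gamma-1)/2}(1+\mathcal E_N).$$
Also $\sum_yh(\eta(y)+1)\le C_MN$ for every $\eta$ that contributes. Averaging over $x$ and $y$ gives
$$E_\mu T_n\le C_M\big(\varphi^*-g(n)+1/n+\varepsilon^{(\gamma-1)/2}(1+\mathcal E_N)\big).$$

**Local equilibrium.** Let
$$\Delta_{kl}(P)=g(k+1)P(k+1)P(l)-g(l+1)P(k)P(l+1).$$
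A probability $P$ for which all $\Delta_{kl}$ vanish satisfies $g(k+1)P(k+1)=\varphi P(k)$ for some $\varphi$, so it equals $\nu_\varphi$.

Write $D(\xi)=\Delta_{kl}(P_x)$. This is the average, with weight $\iota_N(y-x)\iota_N(y'-x)$, of
$$g_y1_{\xi(y)=k+1,\,\xi(y')=l}-g_{y'}1_{\xi(y)=k,\,\xi(y')=l+1}.$$
The function $D$ is bounded and changes by $O((\varepsilon N)^{-d})$ when a particle is removed. By (3.5), $E_\mu D^2$ is therefore, up to $O((\varepsilon N)^{-d})$, the average of
$$\sum_\eta(\alpha_y^2-\alpha_{y'}^2)(\eta)\,1_{\eta(y)=k,\,\eta(y')=l}\,D(\eta).$$
The Cauchy–Schwarz inequality, (3.1) and Lemma 3.2 yield
$$N^{-d}\sum_xE_\mu\Delta_{kl}(P_x)^2\le C_{kl}\big(\varepsilon^{\gamma/2}(1+\mathcal E_N)+(\varepsilon N)^{-d}\big).\tag{3.6}$$

**Conclusion.** We claim that for each $\delta$ there is $C_\delta$ with the following property. Given $n$ and $L\ge g(n)$ (and $L\ge\varphi^*$ in case (B)), there is $m$ such that every finitely supported $P$, with mean $\bar P$, satisfies
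$$|P(g)-\Phi(\bar P)\wedge L|\le\delta(1+P(\Upsilon))+C_\delta\tau_n(P)+m\sum_{k,l\le m}\Delta_{kl}(P)^2.\tag{3.7}$$
Suppose instead that $P_m$ violates (3.7) for each $m$.

In case (A) take $C_\delta=2$. The left side is at most $L+\tau_n$. So $P_m(\Upsilon)$ is bounded, every $\Delta_{kl}(P_m)$ tends to $0$, and along a subsequence $P_m\to\nu_\varphi$ with $\bar P_m\to R(\varphi)$. Then
$$\lim|P_m(g1_{k\le n})-\Phi(\bar P_m)\wedge L|=\varphi\wedge L-\nu_\varphi(g1_{k\le n})\le\tau_n(\nu_\varphi)\le\liminf\tau_n(P_m),$$
which is a contradiction.

In case (B) we similarly get $P_m\to\nu_\varphi$ and $\bar P_m\to R(\varphi)+e\le\varphi^*/(\delta\upsilon)$, with $e\ge0$. The left side tends to $\Phi(R(\varphi)+e)-\varphi\le C'_\delta e$. On the other hand
$$\liminf\tau_n(P_m)\ge e\,\big(\varphi^*-\Phi(\varphi^*/\delta\upsilon)\big).$$
This is a contradiction for $C_\delta$ large, independently of $n$.

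Now average (3.7) over $x$. Choose successively the $\delta$ of (3.7), then $n$, $L$ and $\varepsilon$, and use (3.6). ∎

Lemmas 3.2 and 3.3, together with (3.3) and (3.4), give the superexponential estimate. For all $r,\delta>0$, with parameters chosen in the same order and $N$ large,
$$\mathbb P_N\Big(\int_0^TU(\xi_t)\,dt>\delta\Big)\le e^{-rN^d},\qquad U\in\{T_n,U_{L,\varepsilon}\}.\tag{3.8}$$

## 4. Proof of Theorem 2.3

Let $\Gamma^N=N^{-d}\sum_{x\in\Lambda_N}g_x(\xi_t)\,dt\,\delta_{x/N}$, a finite measure on $[0,T]\times\bar\Omega$; we give such measures the weak topology. Consider
$$X^N=\big(\pi^N,\Gamma^N,(W^N(F_i))_{i\le p}\big).$$
For a measure $\Gamma$, let $\hat\Gamma$ be its extension by $\varphi_b\,dt\,du$ outside $\bar\Omega$. Functions on $\Omega$ are extended to $\partial\Omega$ by continuity.

### 4.1. Exponential tightness

For $F\in\mathcal F$, the process
$$\exp\Big\{N^dW^N(F)-\int\sum_{x,y}c_Ng_x(e^F-1)\,dt\Big\},\tag{4.1}$$
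seen as a function of the terminal time, is a supermartingale. By Taylor's formula and symmetry, jumps shorter than $\varepsilon N$ contribute $O(\varepsilon^{2-\gamma})$ to $\sum_yc_N(e^F-1)$. So these Riemann sums converge uniformly, and the compensator in (4.1) equals
$$N^d\Big[\int\Big(\mathcal LF+\int K\Psi^*(F)\,dv\Big)d\hat\Gamma^N+o(1)(1+\|\Gamma^N\|)\Big].\tag{4.2}$$
For $0\le\chi(t)\le1$ we have
$$\Gamma^N(\chi)\le g(n)\int\chi\,dt+\int T_n\,dt\ \text{ in case (A)},\qquad \Gamma^N(\chi)\le\varphi^*\!\int\chi\,dt\ \text{ otherwise}.\tag{4.3}$$
By (3.8), $\Gamma^N$ is exponentially tight. By (4.1), so is each $W^N(F_i)$.

Next take $F=\pm A\nabla G$, with $G\in C_c^\infty(\Omega)$, on an interval $[s,s+h]$. Doob's inequality gives
$$\mathbb P_N\Big(\sup_{s\le t\le s+h}|\langle\pi^N_t-\pi^N_s,G\rangle|>\delta,\ \Gamma^N(1_{[s,s+h]})\le\delta'\Big)\le2e^{-N^d(A\delta-C_A(h+\delta'))}.$$
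With (4.3) and (3.3), this proves the exponential tightness of $X^N$, in all three cases.

An exponentially tight sequence in a Polish space has a subsequence satisfying an LDP with a good rate function [10, Theorem 3.7]. Fix such a subsequence of $X^N$, with rate function $I'$. It suffices to show that
$$\inf_\Gamma I'(\pi,\Gamma,j)=S(\pi_0)+I_T(\pi,j).$$

### 4.2. The level sets of $I'$

We repeatedly use the following consequence of the LDP lower bound: if $I'(X)<r$, no neighbourhood of $X$ has probability at most $e^{-rN^d}$ for all large $N$.

**Lemma 4.1.** *If $I'(\pi,\Gamma,j)<\infty$, then $\pi$ is admissible and $\Gamma=\varphi\,dt\,du$. The functions $\varphi^{L,\varepsilon}(\pi)=1_{\Omega_\varepsilon}\,(\Phi(\pi^\varepsilon)\wedge L)$ satisfy, for every $r$,*
$$\lim_{L\to\infty}\limsup_{\varepsilon\to0}\ \sup_{I'<r}\|\varphi-\varphi^{L,\varepsilon}(\pi)\|_{L^1([0,T]\times\Omega)}=0.\tag{4.4}$$

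*Proof.* Let $I'(X)<r$. The path $\pi$ is continuous, because the jumps of $\pi^N$ have size $O(N^{-d})$. By (3.3) its mass is bounded. On $\mathcal K_M$, Young's inequality gives $\langle\pi^N,G\rangle\le M+\int\Upsilon^*(G)+o(1)$ for $G\in C_c(\Omega)$. So, in case (A),
$$\pi_t^s=0,\qquad\int\Upsilon(\rho_t)\,du\le C+r\quad\text{for all }t.\tag{4.5}$$
By (4.3) and (3.8), $\Gamma$ has a disintegration $\Gamma=dt\,\Gamma_t$.

*Energy.* For a measure $\sigma$ on $\bar\Omega$ let $\mathcal E(\sigma)=E(\sqrt\phi)$ if $\sigma=\phi\,du$, with $\phi$ extended by $\varphi_b$, and $\mathcal E(\sigma)=\infty$ otherwise. This functional is convex and has compact level sets, by the argument of Lemma 3.1. It is therefore the supremum of countably many continuous affine functions $\ell_i$.

Let $\sigma^N=N^{-d}\sum_{x\in\Lambda_N} g_x\delta_{x/N}$. We claim that
$$\limsup_N\sup_{\mu(\mathcal K_M)=1}\{E_\mu\ell_i(\sigma^N)-\mathcal E_N(\mu)\}\le0.$$
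Along sequences with $\mathcal E_N$ bounded, apply Lemma 3.1(i) to $a_x=\|\alpha_x\|$. Along sequences with $\mathcal E_N\to\infty$ the expression tends to $-\infty$: in case (A) by Lemma 3.3 for $T_n$, and in case (B) because $g$ is bounded.

Apply (3.4) to $U_t=c\sum_{i\le k}\chi_i(t)\ell_i(\sigma^N)$, where $(\chi_i)$ is a continuous partition of unity. By Lemma 3.2 and (3.3),
$$\int\sum_i\chi_i\,\ell_i(\Gamma_t)\,dt\le C(r+T).$$
Optimising in $\chi$ and letting $k\to\infty$ gives $\int\mathcal E(\Gamma_t)\,dt\le C(r+T)$.

Thus $\Gamma=\phi\,dt\,du$, with $\sqrt\phi-\sqrt{\varphi_b}$ bounded in $L^2(0,T;V)$ on $\{I'<r\}$. Since $\int_{\Omega^c}K(u,v)dv\ge c\operatorname{dist}(u,\Omega^c)^{-\gamma}$, it follows that $1_{\Omega_\varepsilon}\phi^\varepsilon\to\phi$ in $L^1$, uniformly on this set.

*Identification of $\phi$.* For every $\delta>0$, (3.8) gives $\|1_{\Omega_\varepsilon}\phi^\varepsilon-\varphi^{L,\varepsilon}(\pi)\|_{L^1}\le\delta$ on $\{I'<r\}$, for $L$ large and $\varepsilon$ small. Here we use that this norm is a lower semicontinuous function of $(\pi,\Gamma)$. As $\pi_t^\varepsilon\to\rho_t$ a.e., we obtain $\phi=\Phi(\rho)$ and (4.4).

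*The singular part in case (B).* Estimate (3.8) for $T_n$ and Jensen's inequality give
$$\int_0^T\!\!\int_{\Omega_\varepsilon}(\pi_t^\varepsilon-n)^+(\varphi^*-\varphi_t^\varepsilon)\,du\,dt\le\delta$$
for $n$ large and all small $\varepsilon$. Now $(\pi_t^\varepsilon-n)^+\ge((\pi^s_t)^\varepsilon-n)^+$, and the right side converges vaguely to $\pi_t^s$. Also $\varphi^\varepsilon_t\to\varphi_t$ uniformly for a.e. $t$. Hence $\int\langle\pi_t^s,\varphi^*-\varphi_t\rangle dt\le\delta$ for every $\delta$. ∎

The map $\pi\mapsto\varphi^{L,\varepsilon}(\pi)\in L^1$ is continuous. By (4.4), so is $X\mapsto\varphi\in L^1$ on each level set of $I'$.

### 4.3. The upper bound

Let $I'(X)<\infty$. For $G\in C_c^\infty([0,T]\times\Omega)$ and $\lambda\in\mathbb R^p$, put $F=\nabla G+\sum\lambda_iF_i$. Note that $W^N(\nabla G)=\ell(\pi^N;G)$. Multiply (4.1) by the initial tilts of Proposition 2.1 and use (4.2). This gives
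$$S(\pi_0)+\sup_{G,\lambda}\big\{\mathfrak l(G,\lambda)-[\![\varphi\Psi^*(F)]\!]\big\}\le I'(X),\qquad\mathfrak l(G,\lambda):=\ell(\pi;G)+\lambda\cdot j-\iint\varphi\,\mathcal LF.$$

On the algebraic dual of the space of pairs $(G,\lambda)$, with its weak topology, define
$$\mathcal J(\mathfrak l')=\inf\big\{[\![\varphi\Psi(a)]\!]:\ [\![\varphi aF]\!]=\mathfrak l'(G,\lambda)\text{ for all }(G,\lambda)\big\}.$$
This function is convex, and its level sets are compact. Indeed, controls of bounded cost are uniformly integrable on sets of finite $\varphi\,d\mathfrak m\,dt$-measure. The remainder is controlled uniformly by $A|aF|\le\Psi(a)+\Psi^*(A|F|)$, with $A$ large.

The Legendre transform of $\mathcal J$ is $[\![\varphi\Psi^*(F)]\!]$, attained at $a=e^F-1$. By the Fenchel–Moreau theorem, the supremum above equals $\mathcal J(\mathfrak l)=I_T(\pi,j)$. Hence $I'(X)\ge S(\pi_0)+I_T(\pi,j)$.

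### 4.4. The lower bound

Given a control $a$ for $\varphi$ and another fugacity $\tilde\varphi$, define the *feedback control* $\tilde a$ by
$$\tilde\varphi\,\tilde a=(\tilde\varphi\wedge\varphi)\,a,\tag{4.6}$$
with $\tilde a=0$ where $\tilde\varphi=0$.

**Proposition 4.2.** *Let $\pi$ be admissible, let $[\![\varphi\Psi(a)]\!]<\infty$, and let $S(\pi_*)<\infty$. There is $\tilde X=(\tilde\pi,\tilde\Gamma,\tilde\jmath)$ such that $\tilde\pi_0=\pi_*$, the pair $(\tilde\pi,\tilde a)$ solves (2.3), $\tilde\jmath_i=\mathcal W_{\tilde\varphi,\tilde a}(F_i)$, and*
$$I'(\tilde X)\le S(\pi_*)+[\![\varphi\Psi(a)]\!].$$

*Proof.* By truncation and Lusin's theorem there are continuous controls $a_n$ with compact support in $\{u\ne v,\ u,v\notin\partial\Omega\}$ such that
$$[\![\varphi\Psi(a_n)]\!]\to[\![\varphi\Psi(a)]\!],\qquad[\![\varphi|a_n-a||F|]\!]\to0\quad(F\in\mathcal F).$$

*The tilted process.* Fix $n$ and $\varepsilon$. Put $\omega_x=1$ outside $\Lambda_N$, and in $\Lambda_N$ put
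$$\omega_x=\sum_{y\in\Lambda_N^\varepsilon}\iota_N(x-y)\min\Big\{1,\frac{\varphi^\varepsilon_t(y/N)}{\bar g(y)}\Big\}\in[0,1],$$
with the minimum equal to $1$ if $\bar g(y)=0$. Let $\mathbb Q_N$ be the law of the process with rates $c_Ng_x(1+\omega_xa_n(t,\frac xN,\frac yN))$. Its initial law is $\nu_{ss}^N$ conditioned on $\pi^N\in B_n$, where $B_n$ is the ball of radius $1/n$ around $\pi_*$.

For $H\in C(\bar\Omega)$, with oscillation $\operatorname{osc}_\varepsilon H$ at scale $\varepsilon$, every configuration satisfies
$$N^{-d}\sum_{x\in\Lambda_N}g_x\omega_xH(\tfrac xN)=N^{-d}\sum_{y\in\Lambda_N^\varepsilon}\big(\bar g(y)\wedge\varphi_t^\varepsilon(\tfrac yN)\big)H(\tfrac yN)+O\big(\|\varphi_t\|_{L^1(\Omega)}\operatorname{osc}_\varepsilon H\big).\tag{4.7}$$
By convexity, $\Psi(\omega a)\le\omega\Psi(a)$. Girsanov's formula, Proposition 2.1 and (4.7) with $H=\int K\Psi(a_n)\,dv$ then bound the relative entropy:
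$$\limsup_NN^{-d}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)\le S(\pi_*)+[\![\varphi\Psi(a_n)]\!]+o_\varepsilon(1).\tag{4.8}$$
We use the entropy inequality in the form
$$\mathbb Q_N(A)\log\big(1/\mathbb P_N(A)\big)\le\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)+\log2.\tag{4.9}$$
It shows that the events in (3.3) and (3.8), and the event that $\|\Gamma^N\|$ is very large, can be given arbitrarily small $\mathbb Q_N$-probability.

*Approximate solutions.* Under $\mathbb Q_N$, the variable $W^N(F)$ differs from its compensator by a martingale with bracket at most $C_nN^{-d}(1+\|\Gamma^N\|)$. By (4.7) with $H=\int Ka_nF\,dv$ and by (3.8), the compensator is close in probability to $\mathcal W_n(X^N;F)$ for $L$ large and $\varepsilon$ small. Here, for $X'=(\pi',\Gamma',j')$,
$$\mathcal W_n(X';F)=\int\mathcal LF\,d\hat\Gamma'+[\![(\varphi^{L,\varepsilon}(\pi')\wedge\varphi)\,a_nF]\!],$$
and $\varphi^{L,\varepsilon}$ is extended by $\varphi_b$.

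Let $(G_k)$ be dense in $C_c^\infty([0,T]\times\Omega)$. Let $\mathcal C_n$ be the closed set of $X'$ such that $\pi'_0\in\bar B_n$ and
$$|j'_i-\mathcal W_n(X';F_i)|\le\tfrac1n\ \ (i\le p),\qquad|\ell(\pi';G_k)-\mathcal W_n(X';\nabla G_k)|\le\tfrac1n\ \ (k\le n).$$
Choose $L$ and then $\varepsilon$, depending on $n$, so that:

* $\liminf_N\mathbb Q_N(X^N\in\mathcal C_n)\ge1-1/n$;
* the error in (4.8) is at most $1/n$;
* on $\{I'<S(\pi_*)+[\![\varphi\Psi(a)]\!]+1\}$, replacing $\varphi^{L,\varepsilon}(\pi')$ by $\varphi'$ changes these finitely many $\mathcal W_n$ by at most $1/n$.

The last requirement can be met by (4.4).

*Passage to the limit.* By (4.8), (4.9) and the LDP upper bound, there are $X_n\in\mathcal C_n$ with $\limsup I'(X_n)\le S(\pi_*)+[\![\varphi\Psi(a)]\!]$. A subsequence converges to some $\tilde X$ satisfying the required bound, and the fugacities converge, $\varphi_n\to\tilde\varphi$ in $L^1$. Finally,
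$$[\![(\varphi_n\wedge\varphi)a_nF]\!]\to[\![(\tilde\varphi\wedge\varphi)aF]\!],$$
by the choice of $a_n$ and domination by $\varphi|aF|$. So $\tilde X$ satisfies the required equations. ∎

The remaining ingredient is proved in Appendix A.

**Proposition 4.3.** *Assume (A) or (B). Let $\pi$ and $\tilde\pi$ be admissible, with absolutely continuous initial values in case (A). Suppose that $[\![\varphi\Psi(a)]\!]<\infty$, and that $(\pi,a)$ and $(\tilde\pi,\tilde a)$ solve (2.3), with $\tilde a$ given by (4.6). Then*
$$\|\tilde\pi_t-\pi_t\|\le\|\tilde\pi_0-\pi_0\|\qquad\text{for all }t.$$

Now let $S(\pi_0)<\infty$, and let $a$ be a control of finite cost as in the definition of $I_T(\pi,j)$. Apply Proposition 4.2 with $\pi_*=\pi_0$. Proposition 4.3 gives $\tilde\pi=\pi$, and therefore $\tilde\jmath=j$. Thus $\inf_\Gamma I'(\pi,\Gamma,j)\le S(\pi_0)+I_T(\pi,j)$, and Theorem 2.3 is proved. ∎

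## 5. Proof of Corollary 2.4

By stationarity and the contraction principle,
$$S(\rho)=\min\{S(\pi_0)+I_T(\pi):\pi_T=\rho\}\qquad\text{for every }T.\tag{5.1}$$

Let $\pi$ be a path of finite action as in the corollary. Apply Propositions 4.2 and 4.3 with $\pi_*=\bar m$, for which $S(\bar m)=0$, and an optimal control. By (5.1) we obtain $\tilde\pi$ with $S(\tilde\pi_T)\le I_T(\pi)$ and $\|\tilde\pi_T-\rho\|\le\delta$. Since $S$ is lower semicontinuous, the limit in the corollary is at least $S(\rho)$.

Conversely, let $S(\rho)<\infty$ and let $\pi$ attain the minimum in (5.1). Keep only the reservoir terms of $\mathcal D_N$. By (3.1),
$$\mathcal D_N(\mu)\ge cN^{-d}\sum_{x\in\Lambda_N}\big\|f_x-\sqrt{d\mu/d\nu}\big\|^2\ge c_0N^{-d}\sum_{x\in\Lambda_N}\Big(\sqrt{E_\mu g_x}-\sqrt{\varphi_N(x)}\Big)^2.\tag{5.2}$$
For $|H|\le c_0/2$ and $A\ge0$ we have $H(A-\varphi_N)\le c_0(\sqrt A-\sqrt{\varphi_N})^2+CH^2$. So (3.4) gives
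$$\iint\{H(\varphi-\bar\varphi)-CH^2\}\le S(\rho)$$
for all continuous $H$ with $|H|\le c_0/2$. Optimising in $H$,
$$\int_0^T\!\!\int_\Omega\min\{|\varphi-\bar\varphi|,|\varphi-\bar\varphi|^2\}\,du\,dt\le CS(\rho),$$
with $C$ independent of $T$.

By (4.5), the $\rho_t$ are uniformly integrable, also uniformly in $T$. For large $T$ there is therefore $t<T$ with $\|\rho_t-\bar m\|\le\delta$. The restriction of $\pi$ to $[t,T]$ has action at most $S(\rho)$. ∎

## 6. Proof of Theorem 2.5

Exponential tightness was proved in Section 4.1. Below, constants do not depend on $\delta$ or $T$.

### 6.1. The lower bound in (2.4)

Take $G\in C_c(\Omega)$ with $0\le G\le1$ and $G=1$ on the support of $f$. For some $c_1>0$ and large $N$, the constant path $\rho^\delta$ has a neighbourhood $\mathcal O$ on which
$$\langle\pi_t,G\rangle\ge E_\nu\langle\pi^N,G\rangle+2c_1\delta\qquad\text{for all }t.$$
Chebyshev's inequality at $t=0$ gives $\mathbb P_N(\mathcal O)\le e^{-c\delta^2N^d}$.

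Let $L=\lceil\delta^{-1/2}\rceil$ and
$$Y=N^{-d}\sum_xG(\tfrac xN)\,(\xi(x)\wedge L),\qquad Y'=N^{-d}\sum_x(\xi(x)-L)^+.$$
On $\mathcal O$, the time average of $Y'$ or that of $Y-E_\nu Y$ is at least $c_1\delta$.

We have $E_\nu e^{\upsilon(\xi(x)-L)^+}\le1+Ce^{-\upsilon L}$. By Jensen's inequality and stationarity, the first event has probability at most $e^{-c\delta N^d}$.

For the second event, note that $\nu_\varphi((k,\infty))\le C\nu_\varphi(k)$, uniformly for $\varphi$ in the range of $\varphi_b$. Cheeger's inequality then gives
$$\operatorname{Var}_{\nu_\varphi}(h)\le C\,\nu_\varphi\big[(h(\cdot+1)-h)^2\big].$$
If $B$ is the centred version of $k\wedge L$, splitting $h$ into its mean and its fluctuation gives
$$\nu_\varphi(h^2B)\le C\sqrt{\nu_\varphi(h^2)\operatorname{Var}h}+L\operatorname{Var}h .$$
Apply this in each coordinate to $h=\sqrt{d\mu/d\nu}$, and use the first inequality in (5.2). We get
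$$E_\mu Y-E_\nu Y\le C\sqrt{\mathcal D_N}+CL\,\mathcal D_N.$$
For $\lambda=c_2\delta$ with $c_2$ small, it follows that $\lambda(E_\mu Y-E_\nu Y)-\mathcal D_N\le C\lambda^2$. By (3.4) with $M\to\infty$, the second event has probability at most $e^{-c\delta^2TN^d}$.

Altogether $I'_T(\rho^\delta)\ge c\max\{\delta^2,\min(\delta,\delta^2T)\}$, which is the lower bound.

### 6.2. Holding the profile with the reservoirs

For smooth $G$ put $A_NG(x)=\sum_yc_N(x,y)(G(\frac yN)-G(\frac xN))$. The function $A_Nf$ is bounded. The injection rate $i_N(x)=\sum_{y\notin\Lambda_N}c_N(x,y)\varphi_b(y/N)$ is bounded below.

Replace $i_N$ by $i_N-\delta A_Nf$. Then $\varphi_N+\delta f(\cdot/N)$ solves the new traffic equation, so the corresponding product measure is stationary for the new dynamics. This stationary process has relative entropy at most $C\delta^2(1+T)N^d$ with respect to $\mathbb P_N$.

Its empirical measure converges to $\rho^\delta$ at each fixed time. The convergence is uniform in time, by the argument of Section 4.1. Now (4.9) gives $I'_T(\rho^\delta)\le C\delta^2(1+T)$.

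### 6.3. Holding the profile with condensates

This is the only step which uses $\gamma\le d$. Let $A_0$ be the operator $G\mapsto\mathrm{p.v.}\int K_0\nabla G\,dv$. We need smooth functions $0\le G^n\le1$, equal to $1$ near the origin and supported in $\{|u|\le1/n\}$, with $\|A_0G^n\|_{L^1}\to0$. Start from an even function $G$ of this kind for $n=1$.

* If $\gamma<d$, take $G^n=G(n\,\cdot)$. Then $\|A_0G^n\|_{L^1}=Cn^{\gamma-d}$.
* If $\gamma=d=1$, take $G^n(u)=(\log n)^{-1}\int_n^{n^2}G(su)\,ds/s$. The function $A_0G$ is even, bounded, $O(u^{-2})$ and of integral zero. So $B(u)=\int_0^uA_0G$ satisfies $|B(u)|\le C\min(|u|,1/|u|)$. Since $A_0G^n(u)=(B(n^2u)-B(nu))/(u\log n)$, we get $\|A_0G^n\|_{L^1}\le C/\log n$.

Approximate $(\rho^\delta-\bar m)\,du$ by a finite sum $\sum_ib_i\delta_{u_i}$, with distinct $u_i\in\Omega$ and $\sum b_i\le C\delta$. Let $\zeta_t$ be the stationary process. Start $\xi_t$ from $\zeta_0$ with $\lfloor b_iN^d\rfloor$ extra particles at each site $\lfloor Nu_i\rfloor$.

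Each extra particle divides the $\nu$-weight of a configuration by at most $\varphi^*/\inf\varphi_b$. So the law of $\xi_0$ has density at most $e^{C\delta N^d}$ with respect to $\nu$.

Under the basic coupling, $\xi_t\ge\zeta_t$. The extra particles are never created, and they jump from $x$ to $y$ at total rate at most $\varphi^*c_N(x,y)$. Let $\chi_t$ be their empirical measure, and $G_i^n=G^n(\cdot-u_i)$. The process $\langle\chi_t,G^n_i\rangle$ has a martingale part of variance $O(N^{-d})$, and a drift bounded by
$$\varphi^*N^{-d}\sum_{x\in\Lambda_N}|A_NG_i^n(x)|\le\varphi^*\|A_0G^n\|_{L^1}+C_i\|G^n\|_{L^1}+o_N(1).$$
With probability tending to one, therefore, $\langle\chi_t,G_i^n\rangle\ge b_i-o_n(1)$ for all $t\le T$ and all $i$.

The total mass of $\chi_t$ does not increase, so $\chi_t$ stays close to $\sum b_i\delta_{u_i}$. The empirical measure of $\zeta_t$ stays close to $\bar m$. Hence every neighbourhood of the constant path $\rho^\delta$ has $\mathbb P_N$-probability at least $\frac12e^{-C\delta N^d}$ for large $N$. Thus $I'_T(\rho^\delta)\le C\delta$, and (2.4) is proved.

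For an additive action, $I'_T(\rho^\delta)$ would be affine in $T\in\mathbb N$. Being bounded, it would be constant. But it is at most $2C\delta^2$ at $T=1$ and at least $c\delta$ for $T\ge1/\delta$. This is impossible for small $\delta$. ∎

## Appendix A. Contraction for the controlled equation

In Proposition 4.3, each of the two paths solves an equation of the form
$$\ell(\pi;G)=[\![J\nabla G]\!],\qquad J=-\tfrac12\nabla\varphi+\sigma a,\qquad0\le\sigma\le\varphi,\qquad[\![\sigma\Psi(a)]\!]<\infty,\tag{A.1}$$
where $\varphi$ denotes its own fugacity. Put $m(u,v)=1+\frac12(\varphi(u)+\varphi(v))$. Then $(\nabla\varphi)^2\le4m(\nabla\sqrt\varphi)^2$.

### A.1. Renormalisation in case (A)

Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$, positive on $[0,2)$ and zero on $[2,\infty)$. For $M>1+\sup\varphi_b$ set
$$b(\varphi)=\chi(\varphi/M),\qquad\beta(\rho)=\int_0^\rho b(\Phi(s))\,ds,\qquad\psi(\varphi)=\int_0^\varphi b(s)\,ds.$$

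**Lemma A.1.** *If $\pi$ is admissible, $\pi_0^s=0$ and (A.1) holds, then for all $\zeta\in C_c^\infty([0,T)\times\Omega)$,*
$$-\langle\beta(\rho_0),\zeta_0\rangle-\int_0^T\langle\beta(\rho_t),\partial_t\zeta_t\rangle dt=[\![J\,\nabla(\zeta\,b(\varphi))]\!].\tag{A.2}$$

*Proof.* We may assume $\zeta\ge0$. For $y\in(0,1]$ let
$$\varrho(y)=R(1/y-1),\qquad\mathfrak b(y)=b(1/y-1),\qquad\Pi(y,\rho)=\beta(\varrho(y))+\mathfrak b(y)(\rho-\varrho(y)).$$
Since $\beta$ is concave, $\Pi(y,\rho)\ge\beta(\rho)$, with equality at $y=1/(1+\Phi(\rho))$. Moreover $\partial_y\Pi=\mathfrak b'(y)(\rho-\varrho(y))$, and $\mathfrak b'\ge0$ vanishes near $0$.

*Regularisation.* For $h\le1$ and each $u\in\mathbb R^d$ solve
$$\pm h\,\partial_ty=1-(1+\varphi^\varepsilon)y.$$
With the sign $+$ we solve forward from time $0$, and with the sign $-$ backward from time $T$. The datum $y_*$ is smooth, takes values in $(0,1]$ and equals $1$ outside a compact set. The solution takes values in $(0,1]$ and is smooth in $u$.

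For a pair $(u,v)$, let a bar denote the average of the values at $u$ and $v$, and let $m^\varepsilon=1+\overline{\varphi^\varepsilon}$. Then $\pm h\,\partial_t\nabla y=-m^\varepsilon\nabla y-\bar y\,\nabla\varphi^\varepsilon$, and so
$$\int_0^Tm^\varepsilon(\nabla y)^2dt\le h(\nabla y_*)^2+\int_0^T\frac{(\nabla\varphi^\varepsilon)^2}{m^\varepsilon}\,dt.$$
The function $(s,m)\mapsto s^2/m$ is convex, and $K_0$ is translation invariant. Hence
$$\sqrt{m^\varepsilon}\,\nabla(\zeta\mathfrak b(y))\ \text{ is bounded in }L^2(K_0\,du\,dv\,dt),\text{ uniformly in }h\text{ and small }\varepsilon.\tag{A.3}$$

As $\varepsilon\to0$, $y$ converges locally in measure to the solution $y_h$ with $\varphi$ in place of $\varphi^\varepsilon$. As $h\to0$, $y_h\to1/(1+\varphi)$ locally in measure. Indeed, in the time variable $\int(1+\varphi)dt$, the function $y_h$ is the convolution of $1/(1+\varphi)$ with an exponential approximate identity, plus a vanishing initial layer.

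*The chain rule.* Let $J_0=JK/K_0$, and let $J_0^\varepsilon$ be its mollification under simultaneous translations of $u$ and $v$. On $\Omega_\varepsilon$ the function $\rho^\varepsilon$ is absolutely continuous in time. Equation (A.1) and the ordinary chain rule give
$$\begin{aligned}&-\langle\Pi(y,\rho^\varepsilon)|_{t=0},\zeta_0\rangle-\iint\Pi(y,\rho^\varepsilon)\,\partial_t\zeta-\iiint K_0J_0^\varepsilon\,\nabla(\zeta\mathfrak b(y))\\&\qquad=\mp\frac1h\iint\zeta\,\mathfrak b'(y)\,(\rho^\varepsilon-\varrho(y))\,((1+\varphi^\varepsilon)y-1).\end{aligned}\tag{A.4}$$
The last integrand is bounded below by $-C\zeta(1+\rho^\varepsilon+\varphi^\varepsilon)$, which converges in $L^1$. Its limit in measure is non-negative, since $\rho\ge\varrho(y)$ if and only if $(1+\Phi(\rho))y\ge1$. By Fatou's lemma, the last integral has a non-negative lower limit as $\varepsilon\to0$.

*The flux.* Split $J_0=J_1+J_2$, where $J_2$ is the part coming from $\sigma a1_{a>1}$. With respect to $K_0\,du\,dv\,dt$, we have $J_2\in L^1$ and $J_1/\sqrt m\in L^2$. So $J_2^\varepsilon\to J_2$ in $L^1$.

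Also $J_1^\varepsilon/\sqrt{m^\varepsilon}\to J_1/\sqrt m$ in $L^2$, because it converges locally in measure and, by convexity, its norm does not exceed that of the limit. The functions in (A.3) converge weakly. Thus the flux term in (A.4) tends to the right side of (A.2), as $\varepsilon\to0$ and then $h\to0$. In the same limit, $\Pi(y,\rho^\varepsilon)\to\beta(\rho)$ in $L^1$.

With the sign $+$, let finally $y_*\to1/(1+\Phi(\rho_0))$ a.e. in $\Omega$. This gives "$\le$" in (A.2). With the sign $-$, use $\Pi\ge\beta$ at $t=0$. This gives "$\ge$". ∎

### A.2. Proof of Proposition 4.3

**Step 1: the equation for the difference.** Fix $n\ge1$ and let $a'=a1_{a\le n}$. Then $[\![\varphi a'^2]\!]<\infty$, and $s_n=[\![\varphi(a-a')]\!]\to0$ as $n\to\infty$.

In case (B) put
$$r=\tilde\pi-\pi,\qquad z=\tilde\varphi-\varphi,\qquad\lambda=\sqrt{\tilde\varphi}-\sqrt\varphi,\qquad q=-z^-.$$
In case (A) put
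$$r=\beta(\tilde\rho)-\beta(\rho),\qquad z=\psi(\tilde\varphi)-\psi(\varphi),\qquad\lambda=\sqrt{\tilde\varphi\wedge2M}-\sqrt{\varphi\wedge2M},$$
$$q=b(\tilde\varphi)(\tilde\varphi\wedge\varphi)-b(\varphi)\varphi.$$
In both cases the following hold:

* $z$ and $\lambda$ are bounded elements of $L^2(0,T;V)$ with the same sign, and $|z|\le C_M|\lambda|$.
* For a.e. $t$, $r_t^+$ is carried by $\{\lambda_t\ge0\}$ and $r_t^-$ by $\{\lambda_t\le0\}$. In case (B) this uses Definition 2.2 b).
* $|q|\le C\sqrt\varphi\,|\lambda|$, with $C$ independent of $M$.
* In case (A), $q=-z^-$ wherever $\varphi\vee\tilde\varphi\le M$.

For the third point in case (A), consider two situations. If $\tilde\varphi\ge\varphi$, use that $s\mapsto b(s^2)$ is $C/\sqrt M$-Lipschitz, and that $q=0$ for $\varphi\ge2M$. If $\tilde\varphi<\varphi$, use $|\frac d{ds}(s^2b(s^2))|\le Cs$.

For a.e. $\tau$ and every smooth $\zeta$ with compact support in $[0,\tau]\times\Omega$, we claim that
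$$\langle r_\tau,\zeta_\tau\rangle\le\langle r_0,\zeta_0\rangle+\int_0^\tau\langle r_t,\partial_t\zeta_t\rangle dt+\int_0^\tau\!\!\int\big(-\tfrac12\nabla z+qa'\big)\nabla\zeta\,d\mathfrak m\,dt+(Cs_n+o_M(1))\|\zeta\|_\infty.\tag{A.5}$$
In case (B) this is the difference of the two equations, and there is no $o_M(1)$ term.

In case (A) use (A.2), writing $b=b(\varphi)$ and $\nabla(\zeta b)=b(u)\nabla\zeta+\zeta(v)\nabla b$. We have
$$|b(u)\nabla\varphi-\nabla\psi(\varphi)|\le|\nabla\varphi||\nabla b|,\qquad|\nabla b|\le C\,\frac{|\nabla\sqrt\varphi|}{\sqrt m}\,1_{\varphi(u)\vee\varphi(v)>M}.$$
For each path the error is therefore at most $\|\zeta\|_\infty$ times
$$Cs_n+C\,[\![\big((\nabla\sqrt\varphi)^2+\sigma a'^2\big)1_{\varphi(u)\vee\varphi(v)>M}]\!].$$
The second term vanishes as $M\to\infty$, which proves (A.5).

**Step 2: the test function.** Let $G\in C_c^\infty(\Omega)$ with $|G|\le1$, and let $h>0$. For each $u$, solve backward in time the equation reflected in $[-1,1]$:
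$$-h\,\partial_t\Theta=\mathfrak f-\mathfrak n,\qquad\mathfrak f=z+\lambda|\lambda|-\lambda^2\Theta,\qquad\Theta_\tau=G.$$
The reflection term $\mathfrak n$ vanishes where $|\Theta|<1$, is non-negative where $\Theta=1$, and is non-positive where $\Theta=-1$. This Skorokhod problem has a unique Lipschitz solution, and $-h\partial_t\Theta=\mathfrak f1_{|\Theta|<1}$ a.e. The function $\mathfrak f$ has the sign of $\lambda$, and $|z|\le|\mathfrak f|\le C_M|\lambda|$. Outside $\Omega$ we have $\Theta=0$.

Since $\nabla\mathfrak n\,\nabla\Theta\ge0$, we have $-\frac h2\partial_t(\nabla\Theta)^2\le\nabla\mathfrak f\,\nabla\Theta$. Moreover $|\nabla(\lambda|\lambda|)|$ and $|\nabla(\lambda^2)|$ are at most $2(\overline{\lambda^2})^{1/2}|\nabla\lambda|$. Hence
$$\begin{aligned}-\tfrac h2\,\partial_t(\nabla\Theta)^2&\le\nabla z\,\nabla\Theta-\overline{\lambda^2}(\nabla\Theta)^2+4(\overline{\lambda^2})^{1/2}|\nabla\lambda||\nabla\Theta|\\&\le\nabla z\,\nabla\Theta-\tfrac12\overline{\lambda^2}(\nabla\Theta)^2+8(\nabla\lambda)^2.\end{aligned}\tag{A.6}$$
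The first line shows that $\Theta\in L^\infty(0,\tau;V)$.

Let $\Theta^k$ be obtained by mollifying $\Theta$ at scale $1/k$, and then contracting towards the centre of $\Omega$ by the factor $(1+4/k)^{-1}$. These functions may be used in (A.5). They are bounded by $1$ and converge to $\Theta$ in $L^2(0,\tau;V)$. By the sign of $\mathfrak f$,
$$\langle r,\partial_t\Theta^k\rangle\le\frac{C_M}h\big(\langle r^+,(\lambda^-)^k\rangle+\langle r^-,(\lambda^+)^k\rangle\big).$$
The right side tends to zero boundedly for a.e. $t$. In case (A) this is because $r$ is bounded, and in case (B) because $\lambda_t$ is continuous. Therefore
$$\langle r_\tau,G\rangle\le\|r_0\|+Cs_n+o_M(1)+\int_0^\tau\!\!\int\big(-\tfrac12\nabla z+qa'\big)\nabla\Theta\,d\mathfrak m\,dt.\tag{A.7}$$

**Step 3: the limit $h\to0$.** Call $(t,u)$ *settled* if $\lambda=0$ or $\Theta=\operatorname{sgn}\lambda$ at that point. Almost everywhere, $\partial_t\Theta=0$ at settled points and $|h\partial_t\Theta|\ge|z|>0$ at the others. For each $u$,
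$$\int_0^\tau|z|\,1_{\rm unsettled}\,dt\le-\int_0^\tau\operatorname{sgn}(\lambda)\,h\,\partial_t\Theta\,dt\longrightarrow0,$$
because $h\partial_t\Theta$ is bounded and tends to zero in distributions. So the measure of the unsettled set tends to zero.

Let $\mathcal U_h$ be the set of $(t,u,v)$ with at least one unsettled endpoint. Outside $\mathcal U_h$ the left side of (A.6) vanishes a.e. Its integral in time over $\mathcal U_h$ is therefore at least $-\frac h2(\nabla G)^2$. We also have
$$|qa'\nabla\Theta|\le\tfrac14\overline{\lambda^2}(\nabla\Theta)^2+C\varphi a'^2.$$
Hence the contribution of $\mathcal U_h$ to the integral in (A.7) is at most
$$\tfrac h2E(G)+C\int_{\mathcal U_h}\big((\nabla\lambda)^2+\varphi a'^2\big)\,d\mathfrak m\,dt,$$
which tends to $0$ as $h\to0$.

The complement of $\mathcal U_h$ is symmetric in $(u,v)$, and on it $z(u)\nabla\Theta\le0$. Its contribution is thus the integral of $(z+qa')(u)\,\nabla\Theta$. Where $q=-z^-$ we have
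$$z+qa'=z^+-(1+a')z^-.$$
Since $a'\ge-1$, the integrand is non-positive there. This covers case (B).

In case (A) there remain the points with $(\varphi\vee\tilde\varphi)(u)>M$. If $\lambda(u)\ne0$ and $\nabla\Theta\neq0$, then $\lambda(u)\lambda(v)\le0$, so that $|\lambda(u)|\le|\nabla\lambda|$. The integrand at these points is therefore at most
$$|qa'\nabla\Theta|\le C\big(\varphi a'^2+(\nabla\sqrt\varphi)^2+(\nabla\sqrt{\tilde\varphi})^2\big).$$
Their contribution is $o_M(1)$, uniformly in $h$ and $G$.

Taking the supremum over $G$ in (A.7) gives
$$\|r_\tau\|\le\|\tilde\pi_0-\pi_0\|+Cs_n+o_M(1).$$
Let $M\to\infty$ along the integers, and then $n\to\infty$. This proves the proposition for a.e. $\tau$. It extends to every $\tau$, because the paths are vaguely continuous and the total variation norm is lower semicontinuous. ∎
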